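# A short proof of robust predicate and function computation in continuous chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous chemical reaction network computes *robustly* if, under mass-action kinetics, it converges to the right answer for every choice of positive rate constants. Calabrese, Doty and Latifi (DISC 2025) showed that such networks decide all Boolean combinations of threshold predicates. They also showed that such networks compute all piecewise affine functions with rational slopes whose pieces are selected by these predicates, with negative values replaced by 0.

We give a short, self-contained proof of both theorems from one construction. The idea is to record the outcome of a comparison in whether a concentration has a finite integral over time. We show that every reaction runs by only a finite total amount, and linear conservation laws then determine the limit. The proof solves no differential equation and estimates no rate of convergence.

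## 1 Introduction

A *chemical reaction network* (CRN) is a finite list of reactions such as $A+B\to C$. In the continuous mass-action model, each species has a nonnegative real concentration, and this reaction proceeds at rate $\kappa AB$ for some *rate constant* $\kappa>0$. A CRN computes by receiving its input as initial concentrations and approaching its output as time goes to infinity.

A designer has much better control over which reactions occur than over how fast they occur. It is therefore natural to ask what a CRN can compute when an adversary picks the rate constants. This is called *robust computation* [3].

### 1.1 Computing without control of rates: Related work

In the discrete model, CRNs that must be correct under every fair order of reactions compute exactly the semilinear predicates [1, 2] and functions [5]. Kini and Doty [9] showed that this remains so when reactions may temporarily run backwards.

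In the continuous model, CRNs with prescribed rate constants are Turing universal [7]. At the other extreme is *stable* computation, in which the adversary controls the rates at all times. Chen, Doty, Reeves and Soloveichik [4] showed that the stably computable functions are the piecewise rational linear ones that can jump only where an input changes from zero to positive.

Calabrese, Doty and Latifi [3] showed that a stably decidable predicate depends only on which inputs are zero. They introduced robust computation to get past this barrier, and their two main theorems are the subject of this paper. We know of no other proof of these theorems.

### 1.2 Our results

We reprove both main theorems of [3], in the same model and with the same generality.

- Every multi-threshold predicate is robustly decidable (Theorem 3.4).
- Every threshold-piecewise rational floor-affine function is robustly computable (Theorem 3.5).

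The difficulty is a tie. If $A+B\to\emptyset$ starts from equal positive amounts, then both species vanish like $1/t$, and no survivor is left to announce the result. However, $1/t$ has an infinite integral at infinity and $1/t^2$ does not. In fact, whether or not there is a tie, exactly one of $\int A^2$ and $\int B$ is infinite, and the first is infinite exactly when $A$ is in excess. So $2A$ and $B$, used as catalysts, form a complete comparison test.

We arrange the possible outcomes of all the comparisons in a ring. Tokens move from an outcome to the next one using any catalyst that contradicts it. Only a finite amount ever leaves the true outcome, so the ring drains into it. The tokens serve as voters for a predicate, and their moves update the output for a function.

| Step | Proof in [3] | Proof here |
|---|---|---|
| Convergence | Two integrating-factor bounds¹ and the theorem of [4] on feedforward CRNs | What is consumed must have been supplied (Lemma 3.1) |
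| Ties | An auxiliary species decaying by $3C\to\emptyset$, closed-form solutions, L'Hôpital's rule | The catalyst $2A$ (Lemma 3.2) |
| Boolean combinations | A two-voter normal form, a gate analyzed by comparison with a linear system, induction | One trip around the ring (Lemma 3.3) |
| Functions | A decider and a computer for each piece, plus an activation layer | The same ring, with extra products and two more reactions |

Several ingredients come from earlier work.

- Comparing by annihilation, flipping voters catalytically, and breaking ties through unequal speeds of decay come from [3].
- Having one state for each combination of truth values is the product construction of [1], also used in [3].
- Storing the output as a difference of two species, and correcting it when a vote changes, comes from [5], and is also used in [3].
- Lemma 3.1 is elementary bookkeeping, in the spirit of the feedforward analysis in [4].
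- Keeping a hypothesis until it is contradicted recalls Gold's identification by enumeration [8].

Our contribution is the integrability test and its use in a ring, which together make this bookkeeping sufficient. The proofs use no result from these papers.

¹ In the arXiv version of [3], these two bounds need correction. The first states that $y'=g-py$, with $p>0$ and $g\ge0$, implies $y(t)\le g(t)/p(t)+\big(y(0)+g(0)/p(0)\big)e^{-\int_0^tp}$. This fails for $p=1$, $g=e^{-t}$, $y=te^{-t}$ and $t>2$. The same example violates the second bound for large $t$. An asymptotic bound should serve in their place, and the comparison above does not rest on this point.

## 2 Preliminaries

The definitions of the model are those of [3]. For a function $F$ of time, $F\to a$ means $\lim_{t\to\infty}F(t)=a$. A continuous function $F\ge0$ is *integrable* if $\int_0^\infty F<\infty$.

**Definition 2.1.** A function $g(\mathbf x)=h+\sum_{i=1}^k q_i\,\mathbf x(i)$ with $q_i\in\mathbb Q$ and $h\in\mathbb R$ is *rational affine*. A *threshold predicate* on $\mathbb R_{\ge0}^k$ has the form "$g(\mathbf x)>0$" with $g$ rational affine. A *multi-threshold predicate* is a finite Boolean combination of threshold predicates.

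**Definition 2.2.** A function $f:\mathbb R_{\ge0}^k\to\mathbb R_{\ge0}$ is *threshold-piecewise rational floor-affine* if its domain can be partitioned into finitely many pieces, each defined by a multi-threshold predicate, so that on each piece $f=\max(0,g)$ for some rational affine $g$.

Treating constants as extra inputs lets us work with integer linear forms.

**Observation 2.3.** Given rational affine $g_1,\dots,g_N$, there are an integer $d\ge1$, a nonzero vector $\mathbf c\ge0$, and integer vectors $\mathbf v_1,\dots,\mathbf v_N$ such that
$$d\,g_l(\mathbf x)=\mathbf v_l\cdot\mathbf z\quad\text{for all } l \text{ and } \mathbf x,\qquad\text{where }\mathbf z=(\mathbf x,\mathbf c).$$

*Proof.* Let $d$ be a common denominator of all the slopes. For each $g_l$, with constant term $h_l$, give $\mathbf c$ a coordinate $|h_l|$. In that coordinate $\mathbf v_l$ has entry $\pm d$, according to the sign of $h_l$, and the other vectors have entry 0. Finally give $\mathbf c$ a coordinate 1, in which every $\mathbf v_l$ has entry 0. ∎

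### 2.1 Chemical reaction networks

A CRN consists of a finite set $\Lambda$ of species and a finite set of reactions $\mathbf r\to\mathbf p$, where $\mathbf r\ne\mathbf p\in\mathbb N^\Lambda$. A reaction *produces* $S$ if $\mathbf p(S)>\mathbf r(S)$, and *consumes* $S$ if $\mathbf p(S)<\mathbf r(S)$. Thus a catalyst is neither produced nor consumed. We use the same letter for a species and for its concentration as a function of time.

The *monomial* of a reaction $\alpha$ is $\prod_S S^{\mathbf r_\alpha(S)}$. Its *rate* $\rho_\alpha$ is its monomial times its rate constant $\kappa_\alpha>0$. Concentrations evolve by
$$S'=\sum_\alpha\big(\mathbf p_\alpha(S)-\mathbf r_\alpha(S)\big)\,\rho_\alpha .$$
As is standard, each nonnegative initial state gives a unique solution. The solution stays nonnegative, and it exists for all $t\ge0$ unless it becomes unbounded in finite time.

The *flux* of $\alpha$ is $\int_0^\infty\rho_\alpha$. Whatever the rate constant, a reaction has finite flux if and only if its monomial is integrable.

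### 2.2 Robust computation

Designate *input species* $X_1,\dots,X_k$. On input $\mathbf x\in\mathbb R_{\ge0}^k$, they start at $X_i(0)=\mathbf x(i)$. The other species start at fixed concentrations that do not depend on $\mathbf x$, called the *initial context*.

**Definition 2.4.** A CRN with disjoint sets of *yes voters* and *no voters* among its species *robustly decides* a predicate $\phi$ if the following holds for all inputs $\mathbf x$ and all positive rate constants. Each voter that disagrees with $\phi(\mathbf x)$ tends to 0, and the total concentration of the voters that agree with $\phi(\mathbf x)$ has positive $\liminf$.

**Definition 2.5.** A CRN with *output species* $Y$ *robustly computes* $f$ if $Y\to f(\mathbf x)$ for all inputs $\mathbf x$ and all positive rate constants.

## 3 Robust computation from finite flux

### 3.1 Multi-threshold predicates are robustly decidable

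We start with a general lemma about trajectories that exist for all time. Call a species *finitely supplied* if every reaction that produces it has finite flux.

**Lemma 3.1.** Let $S$ be finitely supplied.

(a) Every reaction that consumes $S$ has finite flux, and $S$ converges to a finite limit.

(b) If some reaction that consumes $S$ has monomial $S^rF$, where $F\ge0$ is not integrable, then $S\to0$.

*Proof.* Write $S(t)=S(0)+I(t)-O(t)$, where $I(t)$ and $O(t)$ are the amounts of $S$ produced and consumed by time $t$. Both are nondecreasing, and $I$ is bounded by hypothesis. Since $S\ge0$, $O$ is bounded too, so both converge. This proves (a).

If the limit of $S$ were positive, then $S^rF$ would eventually exceed a positive multiple of $F$. The reaction in (b) would then have infinite flux, contradicting (a). ∎

**The network.** Fix $\mathbf u_1,\dots,\mathbf u_m\in\mathbb Z^n$ with $m\ge1$, and a positive integer $K$ with $K\ge|\mathbf u_j(i)|$ for all $i,j$. Arrange the strings $s\in\{0,1\}^m$ in a ring, in any order. Write $s^+$ for the successor of $s$, and $0$ for the all-zero string.

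The CRN $\mathcal N$ has species $X_i$, $A_j$, $B_j$ and *tokens* $T_{i,s}$. For all $i\in\{1,\dots,n\}$, $j\in\{1,\dots,m\}$ and $s\in\{0,1\}^m$, it has the reactions

$$X_i\to T_{i,0}+\sum_{j=1}^m\Big(\big(K+\mathbf u_j(i)\big)A_j+KB_j\Big),\tag{1}$$

$$A_j+B_j\to\emptyset,\tag{2}$$

$$T_{i,s}+2A_j\to T_{i,s^+}+2A_j\qquad\text{if }s_j=0,\tag{3}$$

$$T_{i,s}+B_j\to T_{i,s^+}+B_j\qquad\text{if }s_j=1.\tag{4}$$

We call (3) and (4) the *exits from $s$*.

Fix any positive rate constants and any nonzero $\mathbf z\in\mathbb R^n_{\ge0}$. Start with $X_i=\mathbf z(i)$ and all other species at 0. The *pattern* of $\mathbf z$ is the string $\sigma$ with $\sigma_j=1$ if and only if $\mathbf u_j\cdot\mathbf z>0$.

Inspecting the reactions gives two conservation laws:

$$X_i+\sum_sT_{i,s}=\mathbf z(i),\tag{5}$$

$$A_j-B_j+\sum_i\mathbf u_j(i)X_i=\mathbf u_j\cdot\mathbf z.\tag{6}$$

Also, no reaction increases $A_j+B_j+3K\sum_iX_i$. Together with (5), this bounds every concentration, so the trajectory exists for all time.

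Nothing produces $X_i$. By Lemma 3.1, with $F=1$, reactions (1) have finite flux, so $X_i$ is integrable, and $X_i\to0$. Hence $A_j$ is finitely supplied. By Lemma 3.1(a), reactions (2) have finite flux, so $A_jB_j$ is integrable.

The next lemma is the comparison test.

**Lemma 3.2.** If $\sigma_j=1$, then $B_j$ is integrable and $A_j^2$ is not. If $\sigma_j=0$, then $A_j^2$ is integrable and $B_j$ is not.

*Proof.* Drop the index $j$, and put $g=\mathbf u\cdot\mathbf z$ and $E=K\sum_iX_i$. Then $E$ is integrable and $E\to0$. By (6), $|A-B-g|\le E$.

*Case $g>0$.* Eventually $A\ge g/2$. So $A^2$ is not integrable, and eventually $B\le(2/g)AB$, which is integrable.

*Case $g\le0$.* Now $A\le B+E$. So $A^2\le AB+AE$, which is integrable because $A$ is bounded.

Suppose that $B$ were integrable. Then $A\le B+E$ would be integrable too. Since $\mathbf z\ne0$, we have $B'(0)>0$, so $B(t_0)>0$ for some $t_0$. If $\kappa$ is the rate constant of (2), then $B'\ge-\kappa AB$, which says that $B(t)\exp(\kappa\int_{t_0}^tA)$ is nondecreasing. Therefore
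$$B(t)\ge B(t_0)\exp\Big(-\kappa\int_{t_0}^\infty A\Big)>0\qquad\text{for all }t\ge t_0 .$$
A function bounded below by a positive constant is not integrable, a contradiction. ∎

We now show that the tokens collect at the pattern.

**Lemma 3.3.** Every reaction of $\mathcal N$ has finite flux. Moreover, $T_{i,\sigma}\to\mathbf z(i)$, and $T_{i,s}\to0$ for $s\ne\sigma$.

*Proof.* The exit from $s$ with indices $i,j$ has monomial $T_{i,s}F$, where $F=A_j^2$ if $s_j=0$ and $F=B_j$ if $s_j=1$. By Lemma 3.2, $F$ is integrable if and only if $s_j=\sigma_j$. Since the tokens are bounded, all exits from $\sigma$ have finite flux.

The token $T_{i,s^+}$ is produced only by exits from $s$ and possibly by (1). So if all exits from $s$ have finite flux, then each $T_{i,s^+}$ is finitely supplied, and by Lemma 3.1(a) all exits from $s^+$ have finite flux. Going once around the ring from $\sigma$, we find that every exit has finite flux and every token is finitely supplied.

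If $s\ne\sigma$, choose $j$ with $s_j\ne\sigma_j$. The corresponding $F$ is not integrable, so $T_{i,s}\to0$ by Lemma 3.1(b). Since also $X_i\to0$, (5) gives $T_{i,\sigma}\to\mathbf z(i)$. ∎

The first main theorem follows.

**Theorem 3.4.** Every multi-threshold predicate is robustly decidable.

*Proof.* Let $\phi$ be a Boolean function $\Phi$ of $m\ge1$ threshold predicates. By Observation 2.3, these can be written as "$\mathbf u_j\cdot\mathbf z>0$", where $\mathbf u_j$ is an integer vector and $\mathbf z=(\mathbf x,\mathbf c)\neq0$. Thus $\phi(\mathbf x)=\Phi(\sigma)$.

Use $\mathcal N$, with inputs $X_1,\dots,X_k$ and with $\mathbf c$ as the initial context of $X_{k+1},\dots,X_n$. Let $T_{i,s}$ vote $\Phi(s)$. By Lemma 3.3, every incorrect voter tends to 0, and the total of the correct voters tends to $\sum_i\mathbf z(i)>0$. ∎

### 3.2 Threshold-piecewise affine functions are robustly computable

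For the second main theorem, we give each token a value that depends on its position, and record every change of value in the output.

**Theorem 3.5.** Every threshold-piecewise rational floor-affine function is robustly computable.

*Proof.* Let $f$ be such a function. List the $m\ge1$ threshold predicates used to define its pieces. Apply Observation 2.3 simultaneously to these predicates and to the affine functions on the pieces. The predicates become "$\mathbf u_j\cdot\mathbf z>0$", and the pattern $\sigma$ of $\mathbf z$ determines which piece contains $\mathbf x$. So there are integer vectors $\mathbf w_s$, for $s\in\{0,1\}^m$, such that
$$d\,f(\mathbf x)=\max(0,\ \mathbf w_\sigma\cdot\mathbf z)\qquad\text{for every }\mathbf x.$$
(If $s$ is not the pattern of any input, set $\mathbf w_s=0$.)

Take $\mathcal N$ with inputs and initial context as in Theorem 3.4. Add species $P$, $M$ and the output $Y$, all initially 0. For an integer $a$, let $\langle a\rangle$ mean $aP$ if $a\ge0$, and $|a|M$ if $a<0$. Add $\langle\mathbf w_0(i)\rangle$ to the products of (1), and add $\langle\mathbf w_{s^+}(i)-\mathbf w_s(i)\rangle$ to the products of (3) and (4). Finally, add the reactions

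$$dP\to Y,\tag{7}$$

$$dM+Y\to\emptyset.\tag{8}$$

The differential equations for the species of $\mathcal N$ are unchanged, so Lemma 3.3 still applies. The rates of (1)–(4) are bounded, and (7) and (8) do not increase $P+M+Y$. So this sum grows at most linearly, and the trajectory exists for all time.

At all times,

$$dY+P-M=\sum_{i,s}\mathbf w_s(i)\,T_{i,s}.\tag{9}$$

Indeed, both sides start at 0. Reaction (1) changes both by $\mathbf w_0(i)$, an exit from $s$ changes both by $\mathbf w_{s^+}(i)-\mathbf w_s(i)$, and (2), (7) and (8) change neither.

By Lemma 3.3, $P$ and $M$ are finitely supplied. By Lemma 3.1, $M$ has a limit $\mu\geq0$, reactions (7) and (8) have finite flux, and $P\to0$ (take $F=1$ in (7)). Hence $Y$ is finitely supplied too, and has a limit $y\geq0$. Since (8) has finite flux, at least one of $\mu$ and $y$ is 0.

Taking limits in (9) with Lemma 3.3 gives $dy-\mu=\mathbf w_\sigma\cdot\mathbf z$. As $dy$ and $\mu$ are nonnegative and one of them is 0, we get $dy=\max(0,\mathbf w_\sigma\cdot\mathbf z)$. That is, $Y\to f(\mathbf x)$. ∎

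The same proofs give two extensions.

**Remark 3.6 (no initial context).** Suppose that all constant terms are 0. The vector $\mathbf c$ then serves only to make $\mathbf z$ nonzero, so we may omit it. The resulting CRNs have no initial context and are correct for every $\mathbf x\ne0$. The CRN of Theorem 3.5 is also correct at $\mathbf x=0$, where nothing reacts and $f(0)=0$. This is the positive half of the leaderless extension anticipated in [3].

**Remark 3.7 (drifting rate constants).** Both theorems remain true if each $\kappa_\alpha$ is a continuous function of time with values in a compact subinterval of $(0,\infty)$, as in $\kappa$-variable mass-action kinetics [6]. A reaction still has finite flux exactly when its monomial is integrable, and bounded concentrations still give bounded rates. The only change is that $\kappa$ in Lemma 3.2 becomes an upper bound on the rate constant of (2).

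## 4 Examples

### 4.1 Majority

To decide whether $a>b$, we can skip reaction (1). Start from $A=a$, $B=b$ and $T_0=1$, let $T_1$ vote yes and $T_0$ vote no, and use
$$A+B\to\emptyset,\qquad T_0+2A\to T_1+2A,\qquad T_1+B\to T_0+B .$$
If $b=0$, correctness is immediate. If $b>0$, the proofs of Lemmas 3.2 and 3.3 apply with $E=0$ and $t_0=0$. The majority CRN of [3] has five reactions.

In a tie with $a=b>0$, we have $A=B=a/(1+\kappa at)$. So $\int A^2=a/\kappa$ and $\int B=\infty$, and the vote goes to no. The coefficient 2 matters. With catalyst $A$ in place of $2A$, the voter $T_1$ would tend to $\kappa_1/(\kappa_1+\kappa_2)$, where $\kappa_1$ and $\kappa_2$ are the rate constants of the two exits.

### 4.2 A discontinuous function

Let $f(x_1,x_2)=x_1-x_2$ if $x_1>x_2$, and $f(x_1,x_2)=x_1$ otherwise. This is the example simulated in [3]. Take $\mathbf u_1=(1,-1)$, $\mathbf w_0=(1,0)$, $\mathbf w_1=(1,-1)$ and $K=d=1$, with no initial context.

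The tokens of $X_1$ have the same value in both positions, so we may drop them. Writing $T_s$ for $T_{2,s}$, seven reactions remain:
$$X_1\to2A+B+P,\qquad X_2\to T_0+B,\qquad A+B\to\emptyset,$$
$$T_0+2A\to T_1+2A+M,\qquad T_1+B\to T_0+B+P,$$
$$P\to Y,\qquad M+Y\to\emptyset .$$
Here $Y+P-M=x_1-X_1-T_1$. The token $T_1$ tends to $x_2$ if $x_1>x_2$, and to 0 otherwise.

## 5 Conclusion

Both main theorems of [3] follow from one network in which every reaction has finite flux. An adversary who rescales a reaction cannot change whether its monomial is integrable, and this is why the rate constants drop out of the argument.

We have not tried to minimize size. The ring has $2^m$ positions for $m$ thresholds, whereas the gate-by-gate construction of [3] can be much smaller when the Boolean formula is short. It would be interesting to find an equally short proof that keeps this economy. Our argument also says nothing about the conjecture of [3] that no other predicates or functions are robustly computable.
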